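\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Decoupling in $L^1$-spaces]{A short proof of the decoupling inequality
for tangent martingale differences in $L^1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Y$ be a UMD space and let $1\leq p<\infty$. Cox and Veraar proved that a
martingale $f$ with values in $L^1(S;Y)$ and its decoupled version $g$ satisfy
\[\|f\|_p\leq C_{p,Y}\|g\|_p.\]
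We give a direct proof of this theorem. Randomly permuting three samples of
each increment reduces the problem to a finite probability space. There all
exponents are handled together, by a single application of the UMD inequality
and a summation by parts. No Davis decomposition, stopping times,
good-$\lambda$ inequalities or extrapolation theorems are used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ denotes a Banach space and $(\F_n)_{n\geq0}$ a filtration on a
probability space $(\Omega,\mathcal A,\P)$. Two adapted $X$-valued sequences
$(d_n)_{n\geq1}$ and $(e_n)_{n\geq1}$ are \emph{tangent} if $d_n$ and $e_n$
always have the same conditional law given $\F_{n-1}$. Suppose in addition
that, given some $\sigma$-field $\mathcal G$, the $e_n$ are independent and
still have these conditional laws. This is the \emph{(CI) condition}, and
$(e_n)_{n\geq1}$ is then called a \emph{decoupled tangent sequence} of
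$(d_n)_{n\geq1}$. Its law is determined by the identity
\begin{equation}\label{eq:law}
\P(e_1\in B_1,\ldots,e_N\in B_N)=\E\prod_{n=1}^N\P(d_n\in B_n|\F_{n-1}),
\end{equation}
where $B_1,\ldots,B_N\subset X$ are Borel sets. These notions are due to
Kwapie\'n and Woyczy\'nski; see \cite{KwWo} for a systematic account.

A Banach space $Y$ is a \emph{UMD space} if there is a constant $\beta$ such
that
\begin{equation}\label{eq:UMD}
\Big\|\sum_{n}\e_nu_n\Big\|_2\leq\beta\Big\|\sum_{n}u_n\Big\|_2
\end{equation}
for all finite martingale difference sequences $(u_n)$ in $L^2(\Omega;Y)$ and
all signs $\e_n=\pm1$. Any exponent in $(1,\infty)$ defines the same class of
spaces. Our argument can start from any of them, so it does not depend on this
fact (see Remark \ref{rem:r}).

We are interested in the decoupling inequality
\begin{equation}\label{eq:dec}
\Big\|\sum_{n=1}^Nd_n\Big\|_p\leq C_p\Big\|\sum_{n=1}^Ne_n\Big\|_p,
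\qquad N\geq1,
\end{equation}
where $(d_n)_{n\geq1}$ is a martingale difference sequence in $L^p(\Omega;X)$
with decoupled tangent sequence $(e_n)_{n\geq1}$. If for each $p\in[1,\infty)$
it holds with a constant depending only on $p$ and $X$, then $X$ is said to
have the \emph{decoupling property}. For UMD spaces and $1<p<\infty$,
inequality \eqref{eq:dec} goes back to McConnell \cite{McC} and to unpublished
notes of Hitczenko, and a short proof was given by Montgomery-Smith \cite{MS}.
The main theorem of Cox and Veraar in \cite{CV07} is that $X=L^1(S;Y)$ has the
decoupling property whenever $Y$ is UMD, although $X$ itself is in general not
UMD.

Their proof changes the exponent twice. It first descends to $p=1$ in $Y$,
then passes to $X$ by Fubini's theorem, and finally returns to general $p$ in
$X$. Each change of exponent takes a Davis decomposition, a good-$\lambda$
inequality and a comparison of the largest jumps of tangent sequences. The
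second change can also be obtained from the BMO method of Geiss \cite{Geiss}.
Both are covered by a later theorem of Cox and Veraar \cite[Section 4]{CV11},
according to which decoupling for one exponent implies decoupling for all; the
work then lies in the distributional estimates behind that theorem.
Good-$\lambda$ inequalities also underlie the recent estimates of Bod\'o and
Yaroslavtsev \cite{BY} for tangent processes in UMD spaces.

In this note we prove the theorem on $L^1(S;Y)$ without either extrapolation
(Theorem \ref{thm:main}). There are two observations. First, if one samples
each increment three times and conditions on the unordered samples, only a
sequence of random permutations of three objects remains. On this finite
space, adapted quantities have simple predictable majorants, so large jumps
need no separate treatment. Second, applying \eqref{eq:UMD} once, with the
square root of the quotient of two such majorants as a multiplier, gives a
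weighted $L^1$-estimate (Proposition \ref{prop:weight}). Being an
$L^1$-estimate, it can be integrated over $S$, and the weight then yields
every $p$. Apart from \eqref{eq:UMD} and basic measure theory, we need only
the maximal inequalities of Doob and L\'evy.

Several of the devices have a history. The product representation in Lemma
\ref{lem:rep} and the use of sums and differences of tangent increments are
taken from \cite{MS}. Assigning the roles of independent copies at random is
familiar from de la Pe\~na's decoupling of $U$-statistics \cite{dlP}.
Transforming a martingale by a power of a predictable majorant and summing by
parts is a method of Garsia \cite{Garsia}. Deducing $L^p$-bounds from an
estimate with a maximal function of the weight is an idea of Fefferman and
Stein \cite{FS}; for martingale square functions such estimates were obtained
with Bellman functions by Os\c{e}kowski \cite{Os} and Zorin-Kranich \cite{ZK}.

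As to notation, $\|\cdot\|_p$ is the $L^p$-norm over the probability space at
hand and $p'$ is the conjugate exponent. For a sequence of vectors
$(\zeta_n)_{n\geq0}$ we put $\Delta\zeta_n=\zeta_n-\zeta_{n-1}$ and
$\zeta_n^*=\max_{0\leq m\leq n}\|\zeta_m\|$. The subscript ${<}n$ collects
the terms of a sequence with index less than $n$.

\section{Results}

We begin with the finite model. Let $\pi_n=(i_n,j_n,k_n)$, $1\leq n\leq N$, be
independent, uniformly distributed permutations of $(1,2,3)$, and write
$i=(i_1,\ldots,i_N)$. Given functions $\xi_n$ from $\{1,2,3\}^n$ into a Banach
space, define $F_0=G_0=0$ and
\begin{equation}\label{eq:FG}
\begin{aligned}
\Delta F_n&=\xi_n(i_{<n},i_n)-\xi_n(i_{<n},k_n),\\
\Delta G_n&=\xi_n(i_{<n},j_n)-\xi_n(i_{<n},k_n).
\end{aligned}
\end{equation}
Both $F$ and $G$ are martingales for the filtration generated by the $\pi_n$.
Let $\E_n$ denote conditional expectation given $\pi_1,\ldots,\pi_n$, with
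$\E_0=\E$. Since $\pi_n$ has six equally likely values,
\begin{equation}\label{eq:reg}
\eta\leq6\,\E_{n-1}\eta\quad\text{for every function $\eta\geq0$ of
$\pi_1,\ldots,\pi_n$.}
\end{equation}
For $w\geq0$ put $Mw=\max_{0\leq n\leq N}\E_nw$ and $M^2w=M(Mw)$. By the
independence of the $\pi_n$, if $w$ is a function of $i$ alone, then so is
$Mw$.

\begin{proposition}\label{prop:weight}
Let $Y$ satisfy \eqref{eq:UMD} and let $F,G$ be $Y$-valued martingales of the
form \eqref{eq:FG}. Then for every function $w\geq0$ of $i$,
\begin{equation}\label{eq:weight}
\E\big(\|F_N\|\,w\big)\leq288\,\beta\,\E\big(\|G_N\|\,M^2w\big).
\end{equation}
\end{proposition}

We isolate the summation by parts in a deterministic lemma.

\begin{lemma}\label{lem:abel}
Let $0<a_1\leq\ldots\leq a_N$ and $0<b_1\leq\ldots\leq b_N$. If the vectors
$\zeta_0,\ldots,\zeta_N$ satisfy $\zeta_n^*\leq a_n$ for $1\leq n\leq N$, then
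\[\Big\|\sum_{n=1}^N\sqrt{b_n/a_n}\,\Delta\zeta_n\Big\|\leq2\sqrt{a_Nb_N}.\]
\end{lemma}

\begin{proof}
Put $v_n=\sqrt{b_n/a_n}$ and $c_n=a_nv_n=\sqrt{a_nb_n}$. Then
\[
a_n|v_n-v_{n+1}|\leq\sqrt{a_na_{n+1}}\,|v_n-v_{n+1}|
=\big|\sqrt{a_{n+1}b_n}-\sqrt{a_nb_{n+1}}\big|\leq c_{n+1}-c_n,
\]
because the last two roots lie in $[c_n,c_{n+1}]$. Hence
\[
\sum_{n=1}^Nv_n\Delta\zeta_n
=v_N\zeta_N-v_1\zeta_0+\sum_{n=1}^{N-1}(v_n-v_{n+1})\zeta_n
\]
has norm at most $c_N+c_1+(c_N-c_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
{\em Step 1. The UMD inequality.} For every real predictable sequence $(v_n)$
we have
\begin{equation}\label{eq:L2}
\Big\|\sum_{n=1}^Nv_n\Delta F_n\Big\|_2
\leq\beta\Big\|\sum_{n=1}^Nv_n\Delta G_n\Big\|_2.
\end{equation}
To see this, suppress the argument $i_{<n}$ and set
\[
u_{2n-1}=\frac{v_n}2\Big(\sum_{l=1}^3\xi_n(l)-3\xi_n(k_n)\Big),\qquad
u_{2n}=\frac{v_n}2\big(\xi_n(j_n)-\xi_n(i_n)\big).
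\]
These are martingale differences for the filtration which reveals $k_n$ at
time $2n-1$ and the rest of $\pi_n$ at time $2n$. As
$u_{2n-1}+u_{2n}=v_n\Delta G_n$ and $u_{2n-1}-u_{2n}=v_n\Delta F_n$,
inequality \eqref{eq:L2} is a case of \eqref{eq:UMD}.

\smallskip
{\em Step 2. The choice of the multiplier.} At each of the finitely many
sample points choose $\Phi\in Y^*$ with $\|\Phi\|\leq w$ and
$\langle F_N,\Phi\rangle=\|F_N\|w$, and let $\Phi_n=\E_n\Phi$. For $\delta>0$
the sequences
\[
a_n=\delta+6\sum_{m=1}^n\E_{m-1}(G_m^*-G_{m-1}^*),\qquad
b_n=\delta+6\max_{0\leq m<n}\E_mw
\]
are positive, nondecreasing and predictable. By \eqref{eq:reg} we have
$G_n^*\leq a_n$ and $\Phi_n^*\leq\max_{m\leq n}\E_mw\leq b_n$. Take
$v_n=\sqrt{b_n/a_n}$. Martingale differences with distinct indices are
orthogonal, so
\[\begin{aligned}
\E\big(\|F_N\|w\big)=\sum_{n=1}^N\E\langle\Delta F_n,\Delta\Phi_n\rangle
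&=\E\Big\langle\sum_{n=1}^Nv_n\Delta F_n,
\sum_{n=1}^Nv_n^{-1}\Delta\Phi_n\Big\rangle\\
&\leq\beta\Big\|\sum_{n=1}^Nv_n\Delta G_n\Big\|_2
\Big\|\sum_{n=1}^Nv_n^{-1}\Delta\Phi_n\Big\|_2\\
&\leq4\beta\,\E(a_Nb_N).
\end{aligned}\]
The first inequality is Cauchy--Schwarz together with \eqref{eq:L2}. The
second is Lemma \ref{lem:abel}, applied pointwise to $(G_n)$ and, with $a$ and
$b$ interchanged, to $(\Phi_n)$. Letting $\delta\downarrow0$ and moving
$\E_{m-1}$ to the other factor, we obtain
\[
\E\big(\|F_N\|w\big)
\leq144\,\beta\sum_{m=1}^N\E\big((G_m^*-G_{m-1}^*)\,\E_{m-1}Mw\big)
\leq144\,\beta\,\E\big(G_N^*\,M^2w\big).
\]
Given $i$, the increments $\Delta G_n$ are independent and symmetric, since
interchanging $j_n$ and $k_n$ changes the sign of $\Delta G_n$ and no other
increment. L\'evy's inequality \cite[Proposition 1.1.1]{KwWo} for such sums
gives $\E(G_N^*\,|\,i)\leq2\,\E(\|G_N\|\,|\,i)$. As $M^2w$ is a function of
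$i$, this proves \eqref{eq:weight}.
\end{proof}

We now come to the theorem of \cite{CV07}, with an explicit constant.

\begin{theorem}\label{thm:main}
Suppose that $Y$ satisfies \eqref{eq:UMD} and that $(S,\Sigma,\mu)$ is a
$\sigma$-finite measure space. Then $X=L^1(S;Y)$ has the decoupling property:
for every $p\in[1,\infty)$, inequality \eqref{eq:dec} holds with
$C_p=576\,\beta p^2$.
\end{theorem}

To reach the finite model we write the increments as functions of independent
variables, as in \cite{MS}. This standard representation is valid in every
Banach space, and we include its proof for completeness.

\begin{lemma}\label{lem:rep}
Let $(d_n)_{n\geq1}$ be an $X$-valued martingale difference sequence with
decoupled tangent sequence $(e_n)_{n\geq1}$. There are Borel functions
$h_n:[0,1]^{n+1}\to X$ with separable range such that, for independent
variables $x_0,\ldots,x_N,y_1,\ldots,y_N$ uniform on $[0,1]$, the sequences
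\[
\big(h_n(x_{<n},x_n)\big)_{n=1}^N\quad\text{and}\quad
\big(h_n(x_{<n},y_n)\big)_{n=1}^N
\]
have the laws of $(d_n)_{n=1}^N$ and $(e_n)_{n=1}^N$ respectively, and
$\int_0^1h_n(x_{<n},y)\,dy=0$ a.s.
\end{lemma}

\begin{proof}
We may take $X$ separable. Let $\kappa_n$ be a regular conditional law of
$d_n$ given $\F_{n-1}$, and put $Z_n=(d_n,\kappa_{n+1})$, where $d_0=0$. This
sequence is adapted and takes values in a Polish space, and $\kappa_n$ is also
the conditional law of $d_n$ given $Z_{<n}$. Every probability kernel into a
Polish space is the image of Lebesgue measure on $[0,1]$ under a jointly
measurable map \cite[Lemma 3.22]{Kal}. Applying this to the conditional law of
$Z_n$ given $Z_{<n}$, we construct recursively a copy
$\widehat Z_n=H_n(\widehat Z_{<n},x_n)$ of the sequence $(Z_n)_{n=0}^N$. Write
$\widehat Z_n=(h_n(x_{<n},x_n),\widehat\kappa_{n+1})$. Almost surely,
$h_n(x_{<n},\cdot)$ has law $\widehat\kappa_n$, and hence mean zero. Moreover,
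\[
\P\big(h_n(x_{<n},y_n)\in B_n,\ 1\leq n\leq N\big)
=\E\prod_{n=1}^N\widehat\kappa_n(B_n)=\E\prod_{n=1}^N\kappa_n(B_n),
\]
which agrees with \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em Step 1. Integration over $S$.} Let $F,G$ be $X$-valued and of the form
\eqref{eq:FG}, and let $w\geq0$ be a function of $i$. Fix representatives of
the finitely many values of the $\xi_n$, apply Proposition \ref{prop:weight}
at each $s\in S$, and integrate. This gives
\[
\E\big(\|F_N\|_X\,w\big)\leq288\,\beta\,\E\big(\|G_N\|_X\,M^2w\big)
\leq288\,\beta p^2\,\|G_N\|_p\|w\|_{p'},
\]
by H\"older's inequality and Doob's inequality $\|Mw\|_{p'}\leq p\|w\|_{p'}$,
the latter being trivial for $p=1$. Taking the supremum over all such $w$ with
$\|w\|_{p'}\leq1$, we get
\begin{equation}\label{eq:finite}
\big\|\E\big(\|F_N\|_X\,\big|\,i\big)\big\|_p\leq288\,\beta p^2\,\|G_N\|_p.
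\end{equation}

\smallskip
{\em Step 2. Three samples.} Let $t$ be a family of independent uniform
variables on $[0,1]$, independent of the permutations, consisting of $x_0$ and
$t_n(l)$ for $1\leq n\leq N$ and $l=1,2,3$. Put
\[x_n=t_n(i_n),\qquad y_n=t_n(j_n),\qquad z_n=t_n(k_n).\]
For fixed permutations this only rearranges $t$, so $x_0$ and all the
$x_n,y_n,z_n$ are again independent and uniform. With $h_n$ as in Lemma
\ref{lem:rep}, let
\[
f=\sum_{n=1}^Nh_n(x_{<n},x_n),\quad
g=\sum_{n=1}^Nh_n(x_{<n},y_n),\quad
g'=\sum_{n=1}^Nh_n(x_{<n},z_n).
\]
Then $f$ has the law of $\sum_{n=1}^Nd_n$, both $g$ and $g'$ have the law of
$\sum_{n=1}^Ne_n$, and $f=\E(f-g'\,|\,x)$, where $x=(x_0,\ldots,x_N)$. Since
$x$ is a function of $(t,i)$, Jensen's inequality gives
\[
\|f\|_p\leq\big\|\E\big(\|f-g'\|_X\,\big|\,x\big)\big\|_p
\leq\big\|\E\big(\|f-g'\|_X\,\big|\,t,i\big)\big\|_p.
\]
For fixed $t$, the variables $f-g'$ and $g-g'$ are exactly the $F_N$ and $G_N$
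of \eqref{eq:FG} with
\[\xi_n(l_1,\ldots,l_n)=h_n\big(x_0,t_1(l_1),\ldots,t_n(l_n)\big).\]
Integrating the $p$-th power of \eqref{eq:finite} with respect to $t$, we
conclude that
\[
\|f\|_p\leq288\,\beta p^2\,\|g-g'\|_p\leq576\,\beta p^2\,\|g\|_p.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:r}
Suppose that \eqref{eq:UMD} is given with an exponent $r\in(1,\infty)$ in
place of $2$, and with constant $\beta_r$. Then one uses
$v_n=b_n^{1/r}a_n^{-1/r'}$ and $c_n=a_nv_n=(a_nb_n)^{1/r}$. Along the segment
from $(a_n,b_n)$ to $(a_{n+1},b_{n+1})$, the functions $v=b^{1/r}a^{-1/r'}$
and $c=(ab)^{1/r}$ satisfy $a\,|dv|\leq c\,(da/a+db/b)=r\,dc$. Hence
$a_n|v_n-v_{n+1}|\leq r(c_{n+1}-c_n)$, and the proof of Lemma \ref{lem:abel}
gives the bound $(1+r)(a_Nb_N)^{1/r}$. The multiplier $v_n^{-1}$ has the same
form with $(a,r)$ and $(b,r')$ interchanged. With H\"older's inequality in
place of Cauchy--Schwarz, the proof of Proposition \ref{prop:weight} goes
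through with $(1+r)(1+r')\beta_r$ instead of $4\beta$.
\end{remark}

We have not tried to optimize the constant in Theorem \ref{thm:main}; the
dependence of decoupling constants on $p$ is studied in \cite{CV11}. Nor does
our argument reprove the extrapolation theorems of \cite{CV07,CV11} for
general Banach spaces, since it uses the UMD property in \eqref{eq:L2}. It
does show that any Banach space satisfying an estimate of the form
\eqref{eq:weight} has the decoupling property. We do not know whether the
converse is true.

\begin{problem}
Does \eqref{eq:weight} hold, with some constant in place of $288\,\beta$, in
every Banach space with the decoupling property?
\end{problem}

\end{document}
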